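\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Size dependence of coherence in scale-free networks of chaotic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the threshold for full synchronization of chaotic maps depends on the size $L$ of a scale-free network, when each node weights its neighbors by the power $\alpha$ of their degree. For Barab\'asi--Albert networks with outgoing connectivity $k\ge2$ we prove that the threshold grows as (i) $L^{|\alpha|/(2k-1)}$ for $\alpha<0$, (ii) $L^{\min(\alpha,1-\alpha)/2+o(1)}$ for $0<\alpha<1$, (iii) $(\ln L)^3$ for $\alpha=1$, and (iv) $(\ln L)^{2\alpha-1}$ for $\alpha>1$. Coherent chaos can therefore be stable in large random networks only for $\alpha=0$. For the pseudo-fractal and Apollonian networks the threshold stays bounded exactly when $\alpha>1$. We also explain why strong coupling destroys coherence at large $\alpha$ in the Apollonian network but not in the pseudo-fractal one.
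\end{abstract}

\maketitle

\section{Introduction and model}

Whether a network of chaotic units can synchronize is decided by the extreme eigenvalues of its coupling matrix \cite{pecora,jost}. In scale-free networks \cite{ba} these eigenvalues are sensitive to the way couplings are weighted by the degrees, and suitable weights are a standard means of improving synchronization \cite{motter,arenas}. A basic question is which weights keep working when the network becomes large.

Lind, Gallas and Herrmann \cite{lind} studied the model
\begin{equation}
x_{t+1,i}=(1-\varepsilon)f(x_{t,i})+\varepsilon\,
\frac{\sum_{j\sim i}d_j^{\alpha}f(x_{t,j})}{\sum_{j\sim i}d_j^{\alpha}},
\qquad i=1,\dots,L,
\label{model}
\end{equation}
where $d_j$ is the degree of node $j$, the sums run over the neighbors of $i$, and $f(x)=1-ax^2$. Give the edge $ij$ the weight $w_{ij}=(d_id_j)^\alpha$, and put $s_i=\sum_{j\sim i}w_{ij}$ and $P_{ij}=w_{ij}/s_i$. The coupling matrix $\mathbb G=\mathbb I-P$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_L$, with $1<\lambda_L\le2$. If $f$ has Lyapunov exponent $\bar\lambda>0$, the coherent state is linearly stable when \cite{jost,lind}
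\begin{equation}
\varepsilon_c\equiv\frac{1-e^{-\bar\lambda}}{\lambda_2}<\varepsilon<\frac{1+e^{-\bar\lambda}}{\lambda_L}.
\label{window}
\end{equation}
So the threshold $\varepsilon_c$ is proportional to $\tau=1/\lambda_2$, the relaxation time of the degree-biased random walk $P$.

In simulations of Barab\'asi--Albert networks with $L=1000$, Ref.~\cite{lind} found $\varepsilon_c\propto k^{-\mu}$ at $\alpha=0$, and lower thresholds for $\alpha>0$. The same authors later evaluated (\ref{window}) numerically as a function of $\alpha$ \cite{lind2}. The rigorous results on $\lambda_2$ that we know for these networks concern $\alpha=0$. Mihail, Papadimitriou and Saberi \cite{mps} proved that $\lambda_2$ stays bounded away from zero, and Sly and Yang \cite{sly} recently proved a two-sided spectral gap and cutoff. For $\alpha\ne0$, work on the walk $P$ has addressed passage times \cite{zhang,bonaventura} and the search for hubs \cite{cooper}. Baronchelli and Pastor-Satorras \cite{baronchelli} observed that trapping can spoil its mean-field description.

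In this paper we find the growth of $\tau$ with $L$ for every $\alpha\ne0$, with matching upper and lower bounds. It shows that heterogeneous coupling has no size-independent threshold in random scale-free networks, and that the gain seen for $\alpha>0$ is a finite-size effect.

We use the variational formula
\begin{equation}
\tau=\max_{u\ne{\rm const}}\ \min_m\frac{\sum_is_i(u_i-m)^2}{\cE(u)},\qquad
\cE(u)=\sum_ew_e(\nabla_eu)^2,
\label{var}
\end{equation}
where $\nabla_eu=u_i-u_j$ for $e=ij$. Write $s(S)=\sum_{i\in S}s_i$, and let $\partial S$ be the set of edges with exactly one end in $S$. The indicator of $S$ gives
\begin{equation}
\tau\ge\frac{\min\{s(S),s(S^c)\}}{2w(\partial S)}.
\label{cut}
\end{equation}
For upper bounds we choose one end $o(e)$ of each edge and use
\begin{equation}
\sum_is_i(u_i-m)^2\le2\cE(u)+3\sum_ew_e(u_{o(e)}-m)^2 .
\label{owner}
\end{equation}

Section \ref{random} treats random networks, Section \ref{determ} treats the two deterministic networks of Ref.~\cite{lind}, and Section \ref{concl} concludes.

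\section{Random scale-free networks}
\label{random}

We take the sequential version of the Barab\'asi--Albert model \cite{bbcs,sly}, with $k\ge2$ fixed. In $G_2$, node 2 sends $k$ edges to node 1. To form $G_t$, node $t$ sends $k$ edges, one after another, to older nodes chosen with probability proportional to their current degree. Multiple edges are counted with multiplicity. For an edge $t\to j$ we call $j$ a parent of $t$ and $t$ a child of $j$. We write $d_i(T)$ for degrees in $G_T$ and $\vol_T(S)=\sum_{i\in S}d_i(T)$, so that $d_i=d_i(L)$ and $\vol_T(G_T)=2k(T-1)$.

A statement holds {\it typically} if, for each $\delta>0$, it has probability at least $1-\delta$ for all large $L$. Its positive constants $c,C,\dots$ may depend on $\delta$, $k$ and $\alpha$, but not on $L$. The sign $\asymp$ means equality up to such constants.

\head{Theorem 1.} {\it Typically,
\begin{equation}
\tau\asymp
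\begin{cases}
L^{|\alpha|/(2k-1)}, & \alpha<0,\\
L^{(1-\alpha)/2}, & 1/2<\alpha<1,\\
(\ln L)^3, & \alpha=1,\\
(\ln L)^{2\alpha-1}, & \alpha>1.
\end{cases}
\end{equation}
For $0<\alpha\le1/2$ and each $\eta>0$, typically $L^{\alpha/2-\eta}\le\tau\le CL^{\alpha/2}$.}

\medskip
The upper boundary in (\ref{window}) is less than 2. Hence, for any $\alpha\ne0$, $k\ge2$ and $\bar\lambda>0$, the probability that some coupling strength satisfies (\ref{window}) tends to zero.

We first prove three lemmas, then the upper bounds, and then the lower bounds.

\subsection{Expansion at all ages}

Let $\cT$ consist of $L$ and the powers of two in $[2,L)$. The {\it window} of $T\in\cT$ is the set of nodes in $(T^-,T]$, where $T^-$ is the predecessor of $T$ in $\cT$ and $2^-=0$. The first lemma follows the argument of Refs.~\cite{mps,sly}. We include it because we need it at all these times together.

\head{Lemma 1.} {\it Typically there is a constant $h\in(0,1]$ such that, for all $T\in\cT$, each set $S$ with at most half the volume of $G_T$ has at least $h\vol_T(S)$ boundary edges in $G_T$.}

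\medskip\noindent{\it Proof.}
Fix $S$ with $n\le T/2$ nodes, and prescribe which $b$ edges cross the cut, where $1\le b\le\eta n$. Suppose $i$ older nodes lie on the same side as $t\ge3$. If the prescription has been obeyed so far, these nodes have total degree at most $2ki+k+b$. So the next edge of $t$ stays on its side with probability at most $(i+1+b)/(t-2)$. For a crossing edge we use this same factor multiplied by $T/b$, since the product is at least one. The prescription therefore has probability at most
\[
\Big(\frac Tb\Big)^b\left[\frac{(n+b)!\,(T-n+b)!}{b!^2\,(T-2)!}\right]^k
\le\Big(\frac Tb\Big)^b\left[T^2\binom{2T}b^2\Big/\binom Tn\right]^k .
\]
Summing over the $\binom Tn$ sets and at most $\binom{kT}b$ prescriptions gives at most $T^{2k}(CT/b)^{(2k+2)b}(n/T)^n$. For small $\eta$ this is at most $T^{2k}(n/T)^{n/2}$. The sum over $b$ and $n\ge n_0$ is $O(1/T)$ if $n_0$ is large, and this is summable over $\cT$.

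Connectedness covers bounded $n$ and bounded $T$. Thus typically $|\partial S|\ge cn$ in all cases. The claim follows from $\vol_T(S)\le2kn+|\partial S|$. \hfill$\square$

\medskip
Between times $T$ and $L$ degrees grow by a factor of about $\rho_T=\sqrt{L/T}$. For given $T$ put $X_i=d_i/\rho_T$ and $V_T=A\ln T$. A node $i\le T$ is {\it good} at time $T$ if $X_i\ge c_0d_i(T)$, and bad otherwise. An edge of $G_T$ is good if both its ends are good.

\head{Lemma 2.} {\it For suitable constants $c_0\le1$ and $A$, the following hold typically for all $T\in\cT$.

(a) The bad nodes carry at most a fraction $h/16$ of the volume of $G_T$.

(b) Each connected $S\subset G_T$ has $\sum_{i\in S}X_i\le C\max\{\vol_T(S),V_T\}$. If $V_T\le\vol_T(S)\le\frac12\vol_T(G_T)$, then $S$ has at least $\frac h2\vol_T(S)$ good boundary edges.

(c) Each node $i$ in the window of $T$ has $X_i\le CV_T$. For each $j\le T$, the sum of $X_i$ over the edges $i\to j$ with $i$ in this window is at most $C(d_j(T)+V_T)$.}

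\medskip\noindent{\it Proof.}
We use the Athreya--Karlin embedding \cite{ak}. Let the degrees grow as independent rate-one Yule processes started from $k$, and add a new node after every $k$ births. The time $\sigma_t$ at which $G_t$ is completed has independent increments with mean $1/(2t)+O(t^{-2})$ and variance $O(t^{-2})$. So $\sigma_t-\frac12\ln t$ converges almost surely, and typically $|\sigma_L-\sigma_t-\frac12\ln(L/t)|\le B$ for all $t$, with a constant $B$.

On this event $d_i$ lies between $Y_i^-$ and $Y_i^+$, the values of its process at the times $\sigma_T+(\ln\rho_T-B)_+$ and $\sigma_T+\ln\rho_T+B$. Given $G_T$, these pairs are independent, and $Y_i^\pm$ is a sum of $d_i(T)$ independent geometric variables with mean $\asymp\rho_T$. Therefore, given $G_T$,
\begin{equation}
\Pr\big(Y_i^-<c_0\rho_Td_i(T)\big)\le q^{d_i(T)},\qquad
\E\, e^{cY_i^+/\rho_T}\le4^{d_i(T)},
\label{yule}
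\end{equation}
where $q=C\sqrt{c_0}$. The first bound holds because at least half of the summands must be below $2c_0\rho_T$.

Statement (a) fails with probability at most $2^Tq^{hT/8}$. For (b), at most $T2^\nu$ connected sets have volume $\nu$, since an exploration from one node records one bit per half-edge. Such a set and its neighbors comprise at most $2\nu$ nodes. The bad ones among them have volume at least $h\nu/2$ with probability at most $4^\nu q^{h\nu/2}$. With Lemma 1, a union bound over $\nu\ge V_T$ proves the second claim. The exponential Markov inequality and a union bound over all $\nu$ prove the first.

For (c), the process of a new node is independent of everything before its birth. So the successive children of $j$ in the window have independent copies of the process, with bounded exponential moments as in (\ref{yule}). For all $n$, the first $n$ of them have total $X$ at most $C(n+V_T)$, except with probability $Ce^{-V_T}$. The bound for a single node is the same.

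The errors in (b) and (c) are at most $CTe^{-V_T}$. For small $c_0$ and large $A$, all errors have a small sum over $\cT$. \hfill$\square$

\medskip
Applying (b) to single nodes gives
\begin{equation}
X_j\le C\max\{d_j(T),V_T\},\qquad d_j(T)\le\max\{X_j/c_0,V_T\}.
\label{single}
\end{equation}
Also, (c) gives $\max_jd_j\le C\sqrt L$, and (a) at $T=2$ gives $d_1\ge c\sqrt L$.

The good edges expand only large connected sets. The next lemma adapts Cheeger's inequality \cite{sj} to this situation. It deletes the small components of each level set, an operation known in image analysis as area opening \cite{vincent}.

\head{Lemma 3.} {\it Let a finite graph have positive node weights $\pi_i$ that are at least the degrees. Call some edges usable and some connected sets large, in such a way that connected supersets of large sets are large. Suppose that each large $S$ with at most half the total weight has at least $\kappa\pi(S)$ usable boundary edges. For every function $u$ with $\pi$-median $m$ there is a function $g$ such that:

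(a) $|\nabla_eg|\le|\nabla_eu|$ for all edges;

(b) $|u_i-m-g_i|\le\max_Su-\min_Su$ whenever $S$ is large and $i\in S$;

(c) $\sum_i\pi_ig_i^2\le2\kappa^{-2}\sum_{e\ {\rm usable}}(\nabla_eu)^2$;

(d) if $\sum_{i\in S}X_i\le C\pi(S)$ for all large $S$, then $\sum_iX_ig_i^2\le C\sum_i\pi_ig_i^2$.}

\medskip\noindent{\it Proof.}
For $\xi>0$ let $A_\xi$ be the union of the large components of $\{u>m+\xi\}$. These sets decrease with $\xi$. Put $g_i^+=\int_0^\infty\mathbf 1[i\in A_\xi]\,d\xi$. Define $g^-$ likewise from $\{u<m-\xi\}$, and let $g=g^+-g^-$.

A boundary edge of $A_\xi$ is a boundary edge of $\{u>m+\xi\}$, which gives (a). For large $S\ni i$ we have $\min_S(u-m)_+\le g_i^+\le(u_i-m)_+$, which gives (b). Integrating over levels gives (d), and also
\[
\kappa\sum_i\pi_i(g_i^+)^2\le\sum_{e\ {\rm usable}}\big|\nabla_e(g^+)^2\big|
\le\Big[\sum_{e\ {\rm usable}}(\nabla_eg^+)^2\Big]^{1/2}\Big[2\sum_i\pi_i(g_i^+)^2\Big]^{1/2}.
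\]
The same holds for $g^-$. Since $|\nabla_eg^+|+|\nabla_eg^-|\le|\nabla_eu|$, (c) follows. \hfill$\square$

\subsection{Upper bounds for $\alpha>0$}

For $\alpha\le1/2$, take $o(e)$ in (\ref{owner}) to be the younger end $i$. Then $1\le w_e\le CL^{\alpha/2}d_i$, and each node is chosen at most $k$ times. Lemmas 1 and 3, with all connected sets large, give $\sum_id_i(u_i-m)^2\le C\cE(u)$. Hence $\tau\le CL^{\alpha/2}$.

For $\alpha>1/2$ we work scale by scale. Let $\cE_T$ be the sum of $(\nabla_eu)^2$ over the edges that are good at time $T$. Such edges have $w_e\ge(c_0\rho_T)^{2\alpha}$. Summing a geometric series for each edge gives
\begin{equation}
\sum_{T\in\cT}\rho_T^{2\alpha}\cE_T\le C\cE(u).
\label{scales}
\end{equation}
Apply Lemma 3 to $G_T$ with weights $d_i(T)$. The good edges are usable, and connected sets of volume at least $V_T$ are large. For $T=L$ all edges are good, and we declare all connected sets large. We obtain medians $m_T$ and functions $g^T$ with
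\begin{equation}
\sum_{i\le T}\big(d_i(T)+X_i\big)(g_i^T)^2\le C\cE_T.
\label{gT}
\end{equation}

Successive medians are close. The graph $G_{T^-}$ has at least one third of the volume of $G_T$. So each level strictly between $m_{T^-}$ and $m_T$ splits $G_T$ into two parts, each with at least one sixth of the volume. By Lemmas 1 and 2(a), at least $cT$ good edges join these parts. Integrating over levels and using the Cauchy--Schwarz inequality,
\begin{equation}
T(m_T-m_{T^-})^2\le C\cE_T\qquad(T>2).
\label{medians}
\end{equation}

Let $T_j$ be the first $T\in\cT$ with $j\le T$ and $d_j(T)\ge V_T$, or $T_j=L$ if there is none. For $T=T_j$ we have
\begin{equation}
g_j^T=u_j-m_T,\qquad d_j\le CV_T\rho_T .
\label{Tj}
\end{equation}
The equality is Lemma 3(b). The inequality follows from (\ref{single}) at time $T^-$ if $j\le T^-$, and from Lemma 2(c) otherwise. Let $o(e)$ be an end of $e$ with the smaller value of $T_j$, and call that value the scale $T(e)$. Define
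\[
\Theta_T=V_T^\alpha\rho_T^{1-\alpha}\ \ (\alpha<1),\qquad
\Theta_T=V_T\ln L\ \ (\alpha=1),\qquad
\Theta_T=V_T^{2\alpha-1}\ \ (\alpha>1).
\]
The edges of scale $T$ are of two kinds.

First, let $e$ belong to $G_T$, with younger end $i$. Both ends have $X\le CV_T$, by (\ref{Tj}) and because $V_{T'}\rho_{T'}\le CV_T\rho_T$ for $T'\ge T$. So
\begin{equation}
w_e\le C\rho_T^{2\alpha}\Theta_T(1+X_i),\qquad
|u_{o(e)}-m_T|\le|g_i^T|+|\nabla_eu| .
\label{early}
\end{equation}

Second, let $e$ be an edge $i\to j$ with $i$ in the window of some $T'>T$. Then $o(e)=j$ and $d_j(T)\ge V_T$. By (\ref{single}) and (\ref{Tj}), $d_j(T')+V_{T'}\le CV_T\sqrt{T'/T}$. By Lemma 2(c), the sum of $(d_i/\rho_{T'})^\alpha$ over the edges from this window to $j$ is at most $CV_T\sqrt{T'/T}\,V_{T'}^{(\alpha-1)_+}$. So all edges of the second kind at $j$ have total weight at most
\begin{equation}
C\rho_T^{2\alpha}V_T^{1+\alpha}\sum_{T'>T}(T'/T)^{(1-\alpha)/2}V_{T'}^{(\alpha-1)_+}
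\le C\rho_T^{2\alpha}\Theta_T\,d_j(T).
\label{late}
\end{equation}

Put $\Theta=\max_T\Theta_T$. In the three cases it is at most $CL^{(1-\alpha)/2}$, $C(\ln L)^2$ and $C(\ln L)^{2\alpha-1}$, respectively. Combining (\ref{early}) and (\ref{late}) with (\ref{gT}) and (\ref{scales}),
\[
\sum_ew_e(u_{o(e)}-m_{T(e)})^2\le C\Theta\,\cE(u).
\]
By (\ref{owner}) it remains to bound $\sum_TW_T(m_T-m)^2$ for one value $m$, where $W_T$ is the total weight of scale $T$. Equations (\ref{early}), (\ref{late}) and Lemma 2(b) give $W_T\le C\Theta a_T$, where $a_T=T\rho_T^{2\alpha}=L^\alpha T^{1-\alpha}$. Equations (\ref{medians}) and (\ref{scales}) give
\[
\sum_{T>2}a_T(m_T-m_{T^-})^2\le C\cE(u).
\]

Take $m=m_L$ if $\alpha<1$ and $m=m_2$ if $\alpha>1$. Then $a_T$ grows geometrically toward the chosen end of $\cT$. Telescoping and Young's convolution inequality give $\sum_Ta_T(m_T-m)^2\le C\cE(u)$. Hence $\tau\le C\Theta$.

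For $\alpha=1$ we have $a_T=L$, so $(m_T-m_2)^2\le C\cE(u)\ln L/L$. Equation (\ref{paths}) below gives $\E\sum_ew_e\le C\sum_{j<i}L/(ij)$, so typically $\sum_TW_T\le CL(\ln L)^2$. Hence $\tau\le C(\ln L)^3$.

\subsection{Upper bound for $\alpha<0$}

We use the P\'olya urn representation of Berger, Borgs, Chayes and Saberi (Theorem 2.1 of Ref.~\cite{bbcs}). Let $\psi_1=1$, and let $\psi_j\sim{\rm Beta}(k,(2j-3)k)$ be independent for $j\ge2$. Given $\psi$, the edges are independent, and each edge of $t$ goes to $j<t$ with probability $p_{tj}=\psi_j\prod_{j<l<t}(1-\psi_l)$. The series $\sum_{l\ge2}[\ln(1-\psi_l)+1/(2l)]$ converges almost surely, since its terms have mean and variance $O(l^{-2})$. So typically
\begin{equation}
p_{tj}\asymp\psi_j\sqrt{j/t}=\frac{y_j}{\sqrt{tL}}\quad\hbox{for all }j<t,\qquad y_j\equiv\psi_j\sqrt{jL}.
\label{reg}
\end{equation}

Put $\beta=|\alpha|$ and $D=KL^{1/(2k-1)}$, with $K$ a large constant. A {\it hub} is a node of degree above $D$. A node is {\it old} if $j\le\theta^2L$, where $\theta=L^{-1/(4k)}$. By Lemma 2(c), all nodes of degree above $\sqrt D$ are old. The cycle rank $z$ of a connected set is its number of internal edges minus its number of nodes, plus one.

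\head{Lemma 4.} {\it For each $\eta>0$ there is $\nu_0$ such that the following hold typically in $G_L$.

(a) A connected set of volume $\nu\ge\nu_0$ has at most $\eta\nu$ boundary edges with an old outer end. If also $\nu\le L^{2/3}$, then $z\le\eta\nu$.

(b) If $K$ is large enough, each connected set with at least two nodes and volume below $\nu_0$ has an outside neighbor that is not a hub.}

\medskip\noindent{\it Proof.}
We show that, on the event (\ref{reg}), the expected number of connected sets with volume $\nu$, cycle rank $z$ and at least $r$ boundary edges with an old outer end is at most
\begin{equation}
C^\nu L\,(\nu/L)^z\theta^r .
\label{count}
\end{equation}
Let $S$ have $n$ nodes and $b=n-1+z$ internal edges. Let $n_j$ edges enter $j\in S$, of which $b_j$ are internal. Given $\psi$, the probability that the edges meeting $S$ are exactly those of a prescribed list is at most
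\[
\Big(\prod_{\rm list}p_{tj}\Big)\exp\Big(\nu-k\sum_{j\in S}\sum_{t>j}p_{tj}\Big)
\le e^\nu\prod_{\rm list}p_{tj}\prod_{j\in S}\chi_j .
\]
Here $\chi_j=e^{-cy_j}$ for $j\le L/2$, and $\chi_j=1$ otherwise.

Now sum over the outer ends. An internal edge $t\to j$ contributes at most $Cy_j\sqrt{L/t}/L$. An edge sent out of $S$ by $t$ contributes at most $\sqrt{L/t}$. The edges entering $j$ from outside contribute at most $(Cy_j)^{n_j-b_j}/(n_j-b_j)!$. Requiring an outer end to be old gains a factor $C\theta$. Indeed, $\sum_{t\ {\rm old}}(tL)^{-1/2}\le2\theta$, and $\sum_{j\ {\rm old}}y_j\le C\theta L$ by (\ref{reg}) and $\sum_jp_{tj}=1$. Each node sends at most $k$ edges, so the result is at most
\[
C^\nu\theta^rL^{-b}\prod_{j\in S}\frac{(L/j)^{k/2}\,y_j^{n_j}\chi_j}{(n_j-b_j)!}.
\]

For $j\ge2$ the density of $y_j$ is at most $C(j/L)^{k/2}y^{k-1}\exp(-\frac12y\sqrt{j/L})$. Hence
\[
\E\big[y_j^{n_j}\chi_j\big]\le C^{n_j+1}n_j!\,(j/L)^{k/2}.
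\]
This also holds for $y_1=\sqrt L$. Averaging over the independent $\psi_j$ leaves at most $C^\nu\theta^rL^{-b}\prod_jb_j!$.

There are at most $L^n/n!$ sets $S$. There are at most $C^\nu$ ways to choose the $n_j$, the $b_j$ and which outgoing edges are internal. There are at most $b!/\prod_jb_j!$ ways to assign the targets of those edges. Since $b!/n!\le\nu^z$ and $n\le\nu$, we get (\ref{count}). Summing (\ref{count}) over $\nu\ge\nu_0=8k/\eta$ proves (a).

For (b), by (\ref{count}) the sets with $z\ge2$ are absent with probability tending to one. So are those with $z=1$ and an old outside neighbor. It remains to treat trees.

Given $\psi$, the in-degree of $j$ is a sum of independent indicators with mean at most $Cy_j$. By Chernoff's bound, all hubs lie in $H=\{j:y_j>cD\}$ for small $c$. From $\E y_j^l\le C(L/j)^{l/2}$ for $l=1,3$ we get
\[
\E\sum_{j\in H}y_j\le C\sum_j\min\{(L/j)^{1/2},(L/j)^{3/2}D^{-2}\}\le CL/D.
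\]
So typically $\sum_{j\in H}y_j\le CL/D$, with $C$ independent of $K$. On this event, each outgoing edge required to end in $H$ gains a factor $C/D$ in the count above. A tree of bounded volume does not contain node 1. If it has $n\ge2$ nodes, it sends out $kn-n+1\ge2k-1$ edges. The expected number of trees violating (b) is thus at most $CLD^{1-2k}=CK^{1-2k}$. \hfill$\square$

\medskip
Take $\eta=h/4$ and the corresponding $\nu_0$. We need two more typical properties.

(i) {\it There is a constant $Q\ge\nu_0$ such that each node with $d_j>\sqrt D$ has at most $hd_j/4$ edges to nodes of degree above $Q$.} Choose $T\in\cT$ so that $\rho_T$ is large but bounded. By (\ref{single}), $d_j(T)\le hd_j/8$. There are boundedly many later windows, so by Lemma 2(c) the sum of $d_i$ over the later edges $i\to j$ is at most $Cd_j$. For large $Q$, at most $hd_j/8$ of its terms exceed $Q$.

(ii) {\it Let $U$ be the set of nodes of degree at most $Q$ that have a non-hub neighbor. Each hub $j$ has at least $d_j/2$ edges to $U$.} Otherwise, by (i), $j$ has at least $d_j/(4Q)$ neighbors of degree at most $Q$ that are adjacent only to hubs. Together with $j$ they form a connected set of volume between $d_j$ and $(Q+1)d_j\le L^{2/3}$. Each of them has a second edge. That edge either returns to $j$ and raises $z$, or leaves the set for an old node. This contradicts Lemma 4(a), applied with a smaller $\eta$.

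Now apply Lemma 3 to the graph induced by the non-hubs, with weights $d_i$. Connected sets with at least two nodes are large, and an edge $ij$ is usable if $d_id_j\le QD$. Let $S$ be large, with volume $\nu$ at most half the total.

If $\nu<\nu_0$, Lemma 4(b) supplies a usable boundary edge. If $\nu\ge\nu_0$, then $S$ has at least $h\nu$ boundary edges in $G_L$. At most $h\nu/4$ of them have an outer end of degree above $\sqrt D$. Any other unusable boundary edge has inner degree above $\sqrt D$ and outer degree above $Q$. By (i) there are at most $h\nu/4$ of these. So the lemma applies, and
\[
\sum_id_ig_i^2\le C\sum_{e\ {\rm usable}}(\nabla_eu)^2\le CD^\beta\cE(u).
\]

For an edge $e$ between non-hubs and either end $i$, Lemma 3(b) gives $|u_i-m|\le|g_i|+|\nabla_eu|$. Since $w_e\le1$, these edges contribute at most $CD^\beta\cE(u)$ to (\ref{owner}). Each node of $U$ has a usable edge, so also $\sum_{i\in U}(u_i-m)^2\le CD^\beta\cE(u)$.

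For each remaining edge let $o(e)$ be a hub. By (ii), hub $j$ contributes at most
\[
d_j^{1-\beta}(u_j-m)^2\le4\sum_{e=ij,\ i\in U}\big[Q^\beta w_e(\nabla_eu)^2+(u_i-m)^2\big].
\]
Each $i\in U$ occurs at most $Q$ times in the sum over hubs. Therefore $\tau\le CD^\beta$, as claimed.

\subsection{Lower bounds for $0<\alpha\le1$}

We need a subgraph estimate of the type used by Bollob\'as and Riordan \cite{br}. Let $F$ be a prescribed set of edges, made of a path that is monotone in age and at most two further edges. For $i\ne j$ and $0\le\alpha\le1$,
\begin{equation}
\E\big[(d_id_j)^\alpha\,\mathbf 1[F\subset G_L]\big]\le C^{|F|+1}\Big(\frac L{\sqrt{ij}}\Big)^\alpha\prod_{(t\to l)\in F}\frac1{\sqrt{tl}} .
\label{paths}
\end{equation}
To see this, let $n_l$ edges of $F$ enter $l$ and let $b_l$ pass over $l$. Both numbers are bounded. Then $\Pr(F\subset G_L)=\prod_l\E[\psi_l^{n_l}(1-\psi_l)^{b_l}]$, and each factor is at most $(C/l)^{n_l}\exp(-b_l/(2l)+Cb_l/l^2)$. This proves the case $\alpha=0$, also with two more edges allowed. Summing over one extra edge into $i$ and one into $j$ proves the case $\alpha=1$, since $\sum_t(ti)^{-1/2}\le2\sqrt{L/i}$. The general case follows from $y^\alpha\le1+y$, with $y=d_id_j\sqrt{ij}/L$.

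Call an edge $i\to j$ {\it long} if $i\ge Rj$, where $R$ is a large constant. Below, $C_1$ is $k$ times the constant in (\ref{paths}).

\head{The case $0<\alpha<1$.}
Let $S$ consist of node 1 and all nodes from which a directed path of long edges leads to node 1. Let $z_i$ be the sum of $\prod C_1(tl)^{-1/2}$ over all possible such paths from $i$, with $z_1=1$. Fix a small $\eta>0$ and take $R^\eta\ge C_1/\eta$. By induction,
\[
z_i\le C_1i^{-1/2}\sum_{j\le i/R}j^{\eta-1}\le i^{\eta-1/2}\qquad(i\ge2).
\]
An edge between $i\in S$ and $j\notin S$ has $j<Ri$. So (\ref{paths}) gives
\[
\E\,w(\partial S)\le CL^\alpha\sum_iz_i\sum_{j<Ri}(ij)^{-(1+\alpha)/2}\le CL^\alpha\sum_{i\le L}i^{\eta-1/2-\alpha}.
\]
This is $O(L^\alpha)$ if $\alpha>1/2+\eta$, and $O(L^{1/2+\eta})$ if $\alpha\le1/2$. On the other hand, $s(S)\ge d_1^{1+\alpha}\ge cL^{(1+\alpha)/2}$. Since $\E|S|=o(L)$, typically $s(S^c)\ge L/2$. As $\eta$ is arbitrary, (\ref{cut}) gives both lower bounds.

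\head{The case $\alpha=1$.}
Let $p(i)$ be the oldest parent of $i$. Define $r(i)=r(p(i))$ if $i\ge Rp(i)$, and $r(i)=i$ otherwise, with $r(1)=1$. We test (\ref{var}) with $u_i=\ln r(i)$.

For large $R$ we have $\sum_{l\le t/R}C_1(tl)^{-1/2}(t/l)^{1/4}\le1/2$. Hence, in (\ref{paths}), summing over the path from a node $j$ to $r(j)$ with the extra factor $(j/r(j))^{1/4}$ costs at most a factor 2. For an edge $i\to j$,
\[
(u_i-u_j)^2\le C\big[(i/r(i))^{1/4}+(i/r(j))^{1/4}\big].
\]
If $r(i)=i$, then $j>i/R$. Otherwise the edge contributes only if $j>p(i)$. Thus
\[
\E\,\cE(u)\le C\sum_i\Big[\sum_{i/R<j<i}\frac L{ij}+\sum_{p<j<i}\frac L{ij}\,\frac{(i/p)^{1/4}}{\sqrt{ip}}\Big]\le C\sum_i\frac Li\le CL\ln L .
\]

To bound the numerator of (\ref{var}), consider a node $j\le L^{0.4}$ with $d_j\ge cL^{0.3}$. For each $T\in\cT$ with $T\ge\sqrt L$, (\ref{single}) and Lemma 2(b) give at least $cd_j/\rho_T$ edges from $j$ to nodes of degree at least $c_0\rho_T$. Multiply this count by $\rho_T$ and sum over $T$. An edge $ij$ contributes at most $Cd_i$ in total. Hence $\sum_{i\sim j}d_i\ge cd_j\ln L$, that is, $s_j\ge cd_j^2\ln L$.

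The path sum above gives $\Pr(r(j)<jL^{-0.1})\le CL^{-1/40}$. Take a window with $4\le T\le L^{0.4}$. By Markov's inequality and Lemma 2(a), at least $T/4$ of its nodes are good at time $T$ and have $r(j)\ge jL^{-0.1}$. This holds typically for all these windows together. Such nodes have $d_j\ge c\sqrt{L/T}$, so in each window their strengths add up to at least $cL\ln L$.

The windows below $L^{0.1}$ give strength at least $cL(\ln L)^2$ to the set $\{u\le0.1\ln L\}$. Those between $L^{0.3}$ and $L^{0.4}$ do the same for $\{u\ge0.2\ln L\}$. So the numerator of (\ref{var}) is at least $cL(\ln L)^4$, and $\tau\ge c(\ln L)^3$.

\subsection{Lower bounds for $\alpha>1$ and $\alpha<0$}

Here the bounds come from rare local traps. Call a node {\it ordinary} if $1\le L\psi_j\le2$. Each node $j>L/5$ is ordinary with probability at least $c$, independently of the others. We condition on a $\psi$ that satisfies (\ref{reg}) and has at least $cL$ ordinary nodes in each interval $I_r=(rL/5,(r+1)L/5]$, $r=1,\dots,4$. For a function $N$ of the edges we use the Efron--Stein inequality ${\rm Var}\,N\le\sum_e\E(N-N^e)_+^2$, where $N^e$ is obtained by resampling the edge $e$ \cite{blm}.

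\head{The case $\alpha>1$.}
Put $\ell=\lfloor\zeta\ln L\rfloor$, with $\zeta$ small. A trap is a pair of adjacent nodes with degrees in $[\ell,2\ell]$, such that all other nodes within distance two of the pair have degree at most $k+1$. Let $S$ be the pair together with its neighbors. Then $s(S)\ge\ell^{2\alpha}$, $s(S^c)\ge L/2$ and $w(\partial S)\le C\ell$. So one trap gives $\tau\ge c\ell^{2\alpha-1}$.

By the Beta density and Chebyshev's inequality, we may assume that at least $Le^{-C\ell}$ nodes of $I_3$ have $\ell\le L\psi_j\le2\ell$. Two such nodes $j<i$ form a trap if the following occur.
\begin{itemize}
\item The first edge of $i$ goes to $j$. This contributes a factor at least $c/L$.
\item Each of $i$ and $j$ receives the first edges of $\ell$ ordinary nodes of $I_4$. Summed over the choices, this contributes at least $(cL/\ell)^{2\ell}(c\ell/L)^{2\ell}$.
\item The other edges of $i$ and $j$ go to distinct ordinary nodes of $I_2$. The remaining edges of the chosen nodes of $I_2$ and $I_4$ go to distinct ordinary nodes of $I_1$. Summed over the choices, this contributes at least $e^{-C\ell}$.
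\item No further edge enters any of these nodes. Their $\psi$ add up to at most $C\ell/L$, so this contributes at least $e^{-C\ell}$.
\end{itemize}
So for small $\zeta$ the number $N$ of traps has $\E N\ge Le^{-C\ell}\ge L^{0.9}$.

A node lies within distance two of at most $C\ell^3$ traps, since the connecting paths use only nodes of degree at most $2\ell$. Resampling an edge affects three nodes. Hence ${\rm Var}\,N\le CL\ell^6$, and a trap exists with probability tending to one.

\head{The case $\alpha<0$.}
Put $D'=\zeta L^{1/(2k-1)}$, $T=\lfloor L/D'^2\rfloor$ and $J=\{j\in(T/2,T]:\psi_j\ge1/T\}$. We may assume that $|J|\ge cT$. By (\ref{reg}), each edge sent from $I_4$ ends in $J$ with probability at least $c/D'$. By Chernoff's bound, all nodes of $J$ have degree at least $cD'$ with probability tending to one.

A trap is now a pair $j<i$ of ordinary nodes of $I_4$ such that the first edge of $i$ goes to $j$, their other $2k-1$ edges go to $J$, and no further edge enters the pair. Then $\E N\ge cL\,D'^{\,1-2k}=c\zeta^{1-2k}$, with $c$ independent of $\zeta$.

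Traps are disjoint, and resampling one edge destroys at most two. A given trap is destroyed only through one of its own $2k$ edges, or through another edge landing on it, which has probability at most $4/L$ per edge. Hence ${\rm Var}\,N\le12k\,\E N$. For small $\zeta$ there are at least two traps, with probability close to one.

Each trap has strength at least $c$ and boundary weight at most $CD'^{\,\alpha}$. Equation (\ref{cut}), with $S$ one of the traps, gives $\tau\ge cL^{|\alpha|/(2k-1)}$. This completes the proof of Theorem 1. \hfill$\square$

\section{Deterministic scale-free networks}
\label{determ}

Both deterministic networks are built from cells. The pseudo-fractal network \cite{dgm} starts from a triangle, whose three edges are the cells. The Apollonian network \cite{andrade} starts from a triangle of corners joined to a center, and its cells are the three inner triangles. The initial nodes form generation 0. At each step, every cell receives a new node joined to all its nodes and is replaced by three cells. These are the old edge and the two new edges in the first network, and the three new triangles in the second.

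After $n\ge1$ steps, a node of generation $g$ has degree $2^{n-g+1}$ in the pseudo-fractal network. In the Apollonian network it has degree $3\cdot2^{n-g}$, except that the corners have degree $2^{n+1}+1$.

\head{Theorem 2.} {\it For both networks the following hold.

(a) If $\alpha>1$, then $\inf_n\lambda_2>0$. If $\alpha\le1$, then $\lambda_2\to0$ as $n\to\infty$.

(b) As $\alpha\to\infty$ we have $\lambda_2\to1$, while $\lambda_L\to3/2$ for the pseudo-fractal network and $\lambda_L\to2$ for the Apollonian network. The errors are $O((5/6)^{\alpha/2})$, uniformly in $n$.}

\medskip\noindent{\it Proof.}
Put $q=2^{-\alpha}$, and let $g_i$ be the generation of $i$. After a common rescaling, $w_{ij}\asymp q^{g_i+g_j}$. For $1\le r\le n-g$, a node of generation $g$ has between $2^r$ and $3\cdot2^{r-1}$ children in generation $g+r$, and at most $3^r$ descendants there. Order generation 0 by age in some fixed way, with a corner first in the Apollonian case. Let $p(i)$ be the oldest parent of a later node $i$.

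(a) Let $\alpha>1$, so that $2q<1$ and $3q^2<1$. The total strength is then bounded, and $s_i\asymp w_{i\,p(i)}$ for $g_i\ge1$. In the forest formed by the edges $i\,p(i)$, the subtree of a node $j$ with $g_j\ge1$ has strength at most
\[
Cw_{j\,p(j)}+Cq^{2g_j}\sum_{r\ge0}(3q^2)^r\sum_{r'\ge1}(2q)^{r'}\le Cw_{j\,p(j)} .
\]
A set $S$ that avoids generation 0 is covered by the subtrees of those $j\in S$ with $p(j)\notin S$. So $s(S)\le Cw(\partial S)$. A cut that splits generation 0 has weight at least $c$. Cheeger's inequality \cite{sj} now gives $\lambda_2\ge c$.

Let $\alpha\le1$. Color the first node black and the rest of generation 0 white, and give each later node the color of its oldest parent. After two steps, every cell contains a monochrome cell with the color of its oldest node. Monochrome cells produce only monochrome cells. So at most $C8^{g/2}$ nodes of generation $g$ are born in mixed cells. Only these nodes and those of generation 0 can have children of the other color.

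Each such node $j$ has at most six children of the other color per generation. Indeed, the cell of such a child contains an edge from $j$ to an older node. There are at most three such edges, and each lies in at most two cells at any step. For the black set $S$ we get
\[
w(\partial S)\le C\sum_{0\le g\le g'\le n}8^{g/2}q^{g+g'} .
\]
This is bounded if $\sqrt8\,q^2<1$, and at most $Cn^2(\sqrt8\,q^2)^n$ otherwise.

Each color contains a node of generation 0, whose strength is at least $c\sum_{r\le n}(2q)^r\ge cn$. Each color also fills a cell from step two on, so its strength is at least $c(3q^2)^n$. Since $\sqrt8<3$, (\ref{cut}) gives $\lambda_2\to0$.

(b) Let the core be the initial triangle in the pseudo-fractal network. In the Apollonian network let it be the star formed by the three center--corner edges. Orient all other edges toward the larger degree, breaking ties arbitrarily.

The children of $j$ in generation $g_j+r$ have degree at most $\frac34\,2^{1-r}$ times the largest degree among the neighbors of $j$. A corner has at most $5/6$ of the degree of the center. So for $\alpha\ge2$,
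\[
\sum_{i\to j\ {\rm outside\ the\ core}}P_{ji}\le2(5/6)^\alpha+6(3/4)^\alpha\le\gamma\equiv8(5/6)^\alpha .
\]
The same bound holds for the probability of leaving the core from any of its nodes.

The matrix $P$ is similar to the symmetric matrix with entries $\sqrt{P_{ij}P_{ji}}$. By the Cauchy--Schwarz inequality, the part of this matrix outside the core has norm at most $2\sqrt\gamma$. By symmetry, its core part is within $O(\gamma)$ of the normalized adjacency matrix of the core. That matrix has eigenvalues $1,-\frac12,-\frac12$ for a triangle and $1,0,0,-1$ for the star, and the other nodes add zeros. Weyl's inequality gives (b). \hfill$\square$

\medskip
For the fully chaotic map, $a=2$ and $\bar\lambda=\ln2$. As $\alpha\to\infty$, the range (\ref{window}) therefore tends to $1/2<\varepsilon<1$ for the pseudo-fractal network and to $1/2<\varepsilon<3/4$ for the Apollonian network, at every size. Refs.~\cite{lind,lind2} observed this difference and suggested that it comes from the Euclidean embedding of the Apollonian network. The proof shows that it comes from the core. A star is bipartite, and it supports an alternating mode that strong coupling destabilizes.

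\section{Discussion and conclusions}
\label{concl}

We have determined, for all three topologies of Ref.~\cite{lind}, which exponents $\alpha$ give a bounded coherence threshold as the network grows. For Barab\'asi--Albert networks the known case $\alpha=0$ \cite{mps,sly} is the only one. For the two deterministic networks the condition is $\alpha>1$. No choice of $\alpha$ works for both families.

The lower bounds show what blocks coherence in the random networks. For $\alpha<0$ it is a pair of adjacent low-degree nodes whose other $2k-1$ edges all go to hubs. This is the only regime in which the outgoing connectivity enters the exponent. For $0<\alpha<1$ it is an early hub together with its much younger descendants. At $\alpha=1$ it is a mode that varies slowly across all ages. For $\alpha>1$ it is a pair of adjacent nodes of degree about $\ln L$ in a neighborhood of low degree.

These results concern linear stability as $L\to\infty$ with $k$ fixed, in the sequential version of the growth rule. For $\alpha>0$ the threshold grows no faster than $L^{1/4}$, which is less than 6 at $L=1000$, and the prefactors depend on $k$. So there is no conflict with the coherence seen in simulations of that size. Two points remain open: the size at which coherence is lost for given $k$ and $\alpha$, and the factor $L^{o(1)}$ between our bounds for $0<\alpha\le1/2$.

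\end{document}
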